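# Species trees are identifiable at every rate of horizontal gene transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daskalakis and Roch reconstructed species trees under a sufficiently small constant rate of random horizontal gene transfer. They left open whether this is possible at larger rates, even with infinitely many genes. We prove that rooted gene tree topologies determine the unrooted species tree for all positive rates, even when the rates vary across lineages, time and genes. In the bounded-rates model, unrooted gene tree topologies determine all but a bounded number of splits, however large the rate bound is. When contemporaneous species have equal rates, we give an algorithm that recovers the whole unrooted tree from unrooted topologies. At every constant rate it uses polynomially many genes and polynomial time. For a large common rate λ, the number of genes needed is $n^{\Theta(\lambda)}$.

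## 1. Introduction

### The model

A *species tree* $S$ is a rooted binary tree with leaf set $[n]$, $n\ge4$, whose nodes have ages. Leaves have age 0, and each node is strictly older than its children. Different nodes may have the same age. The *species at time $t$* are the edges whose lower end has age at most $t$ and whose upper end has age greater than $t$. Their number is $k(t)$.

Species $e$ receives transfers according to a Poisson process of rate $\lambda_e(t)$, a bounded, measurable, strictly positive function. The donor is uniform among the $k(t)$ species. If the donor equals the recipient, the transfer is *trivial*. Excluding trivial transfers would only rescale the rates.

Going back in time, a gene lineage follows $S$ and jumps from recipient to donor at every transfer it meets. Lineages in the same species coalesce. Let $G_t$ be the rooted topology of the genealogy obtained by starting one lineage in each species at time $t$. The gene tree is $G=G_0$. Genes are independent. We say that *rates vary between genes* if each gene draws its rate functions from an arbitrary common distribution.

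Daskalakis and Roch [1] use this model with rates that are constant on each edge. A single constant rate gives the standard model of Linz, Radtke and von Haeseler [2].

### Previous results

Roch and Snir [3] recover $S$ from $O(\log n)$ genes at rate $O(1/\log n)$ when edge lengths are bounded above and below. Daskalakis and Roch [1] improve this to a sufficiently small constant rate. They also prove that order $n^{1/6}$ genes can be necessary at large rates, using examples in which most edges have rate zero. They have no algorithm for large rates, even with infinitely many genes, and call identifiability "an outstanding open problem in this area".

Steel, Linz, Huson and Sanderson [4] prove consistency under an upper bound on the amount of transfer. They also show that the correct rooted triple can be the least probable one, already with four species. Sand and Steel [5] complete the four-species analysis.

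More recently, Kubatko, Linz and Wicke [6] study identifiability for two and three species. They also cite an extension of their three-species statement to larger trees, which I have not consulted. By [4], dominance of the correct triple cannot hold in general. Olds and Sullivant [7] prove generic identifiability from site patterns when transfers occur only between sibling lineages.

### New results

The *ranked topology* of $S$ is its rooted topology together with the order of its node ages, including ties.

**Theorem 1 (rooted gene trees, arbitrary rates).** Let $S,S'$ have different unrooted topologies. After possibly exchanging them, there is a function $f$ of the rooted gene tree topology such that
$$\mathbb E_S f(G)>0\ge \mathbb E_{S'}f(G)$$
for all positive rates on the two trees. The function depends only on the two ranked topologies. Hence the law of $G$ determines the unrooted topology of $S$, and this topology has a consistent estimator, even if rates vary between genes.

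There is no genericity assumption and no restriction on edge lengths.

**Theorem 2 (unrooted gene trees, bounded rates).** Fix any $0<\underline\lambda\le\bar\lambda$ and $0<\underline\tau\le\bar\tau$. There is a constant $K$, independent of $n$, with the following property. Let $S,S'$ have edge lengths in $[\underline\tau,\bar\tau]$ and rates in $[\underline\lambda,\bar\lambda]$, possibly varying between genes. If they give the same law of unrooted gene tree topologies, then $[n]$ has a partition into at most $K$ common clades, on each of which their rooted topologies agree. In particular, they share all but at most $K$ splits.

Next suppose that $\lambda_e(t)=\lambda(t)$ for all $e$. Measure length in expected transfers, that is, by $\int\lambda(t)\,dt$. Let $H$ be the height of $S$, and let $\ell$ be the minimum of 1 and the lengths of its internal edges.

**Theorem 3 (an efficient algorithm).** If $\lambda_e(t)=\lambda(t)$, the unrooted topology of $S$ can be recovered with probability at least $1-\delta$ from any
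$$N\ge 320000\,\ell^{-2}e^{22H}n^{256}\ln(2n^4/\delta)$$
unrooted gene tree topologies. The algorithm runs in time polynomial in $n$ and $N$ and does not need to know $\lambda$, $H$ or $\ell$.

For a constant rate $\lambda$ and edge lengths in $[\underline\tau,\bar\tau]$, some leaf has depth at most $\log_2n$. Thus $H\le\lambda\bar\tau\log_2 n$, and $O(n^{256+32\lambda\bar\tau}\log (n/\delta))$ genes suffice. The constants are not optimized, but the exponent must grow linearly in $\lambda$.

**Theorem 4 (lower bound).** Let $n=2^r\ge4$, with unit edge lengths and a constant rate $\lambda$. There are two species trees with different unrooted topologies such that any test that is correct with probability $3/4$ on each needs at least $(n/2)^{(\lambda-4)/3}$ genes. This holds even for rooted gene trees with exact node ages.

Finally, in the stated generality, Theorem 1 needs rooted gene trees and Theorem 2 needs an exceptional set of splits.

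**Proposition 5.** For $n=5$ and every $n\ge10$, two species trees with different unrooted topologies can give the same law of unrooted gene tree topologies when rates vary between genes. Finitely many classes of genes suffice, with rates constant on each edge.

### Scope and method

Gene trees are assumed to be known exactly. Two questions remain open for rates that differ between edges but not between genes. One is whether unrooted gene trees determine the last $K$ splits. The other is whether polynomially many genes suffice.

Theorems 1 and 2 use signed statistics for which all histories containing a recent transfer cancel exactly. A combinatorial extension lemma carries these statistics through speciations. Theorem 3 runs the evolution equation for quartet probabilities backwards and shows that its errors grow only polynomially.

## 2. Harmonic functions on trees

Let $\mathcal T(X)$ be the set of rooted binary trees with leaf set $X$. We write $(A,B)$ for the tree with root subtrees $A$ and $B$, and we also use $A$ for the leaf set of $A$. A *cherry* is a pair of sibling leaves. Let $W_{ab}$ be the set of trees with cherry $ab$.

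The tree $T-i$ is obtained by deleting leaf $i$. The tree $C_{ij}T$ is obtained by replacing leaf $j$ with the cherry $ij$. Forward in time, a nontrivial transfer with recipient $i$ and donor $j$ changes $T$ to $C_{ij}(T-i)$.

For a function $f$ on $\mathcal T(X)$ and $i\in X$, define
$$\partial_i f(T)=\sum_{j\in X-i}f(C_{ij}T),\qquad T\in\mathcal T(X-i).$$
Call $f$ *harmonic* if $\partial_if=0$ for every $i$.

**Lemma 6.** Suppose that no node has age in $(s,t)$, and let $f$ be harmonic. Then $\mathbb Ef(G_s)=p\,\mathbb Ef(G_{t-})$, where $p>0$ is the probability of no nontrivial transfer in $(s,t)$.

*Proof.* If there is such a transfer, condition on the time and recipient of the most recent one, and on everything older. Its donor is uniform among the other species, so the conditional mean of $f(G_s)$ is zero. Otherwise $G_s=G_{t-}$, and this event is independent of $G_{t-}$. ∎

**Lemma 7 (extension).** Let $|X|\ge5$, and let $a,b\in X$ be distinct. Given any function $g$ on $W_{ab}$ and any functions $g_i$ on $\mathcal T(X-i)$, there is a function $f$ with $f=g$ on $W_{ab}$ and $\partial_if=g_i$ for all $i$. It can be chosen to depend linearly on the data.

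*Proof.* It suffices to show that $f\mapsto(\partial_if)_i$ is onto when restricted to functions that vanish on $W_{ab}$. We show that its transpose is injective.

For a family $\mu=(\mu_i)$ of functions on the sets $\mathcal T(X-i)$, put
$$U\mu(T)=\sum_{i\text{ in a cherry of }T}\mu_i(T-i).$$
With $m=|X|$, we prove three statements by induction on $m$. The last is the required injectivity.

* **(a)** If $m\ge3$ and $U\mu=0$, then $\mu=0$.
* **(b)** If $m\ge3$, $U\mu=0$ off $W_{ab}$, and $\mu_a=\mu_b=0$, then $\mu=0$.
* **(c)** If $m\ge5$ and $U\mu=0$ off $W_{ab}$, then $\mu=0$.

For a fixed tree $B$, write $\mu_i^B(A)=\mu_i(A,B)$. When $|A'|\ge2$,
$$U\mu(A',B)=U\mu^B(A')+\sum_{j\text{ in a cherry of }B}\mu_j(A',B-j).\tag{1}$$

*Proof of (a).* For $m=3$ the equations are $\mu_i+\mu_j=0$ for all three pairs, so $\mu=0$. For $m\ge4$, choose a nonzero entry $\mu_i(A,B)$ with $|B|$ minimal. Then $|A|\ge2$, and the last sum in (1) vanishes. Thus $U\mu^B=0$, contradicting the induction hypothesis.

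*Proof of (b).* For $m=3$, use the equation at $((ai)b)$. Let $m\ge4$. If some nonzero entry $\mu_i(A,B)$ has $a,b$ on opposite sides of the root, choose one of these with $|B|$ minimal. Again (1) gives $U\mu^B=0$, contradicting (a). Otherwise choose a nonzero entry with $a,b\in A$ and $|B|$ minimal. Then (1) shows that $\mu^B$ satisfies the hypotheses of (b) on fewer leaves, a contradiction.

*Proof of (c).* Exchanging the labels $a,b$ fixes every tree in $W_{ab}$, so it fixes $U\mu$. By (a), it fixes $\mu$. By (b), it is now enough to prove $\mu_a=0$. Also, (1) and (a) show that every entry of the form $\mu_i(A,a)$ or $\mu_i(A,b)$ vanishes.

The symmetry and this vanishing also hold for $m=4$. In that case, together with the equation at $((ai)(bj))$, they give
$$\mu_a((ij)b)=0,\qquad \mu_a((bi)j)=-\mu_a((bj)i).\tag{2}$$

Let $m=5$, and put $t_{ijk}=\mu_a(((bi)j)k)$. Applying (2) to $\mu^B$, with $B$ the leaf $k$, gives $t_{ijk}=-t_{jik}$ and $\mu_a(((ij)b)k)=0$. Put
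$$x_a=\mu_a((ij)(bk)),\quad x_i=\mu_i((aj)(bk)),\quad x_j=\mu_j((ai)(bk)).$$
The equations at the three trees $(A',(bk))$ are
$$x_a+x_i=-t_{ijk},\qquad x_a+x_j=t_{ijk},\qquad x_i+x_j=0.$$
Hence $x_a=0$ and $x_i=-t_{ijk}$. Symmetry in $a,b$ now gives $t_{ijk}=t_{ikj}$. An array that is antisymmetric in its first two indices and symmetric in its last two is zero. We have shown that every entry of $\mu_a$ vanishes.

Let $m\ge6$, and suppose that $\mu_a\ne0$. Among the nonzero entries $\mu_i(A,B)$ with $\{a,b\}\not\subset B$, call those with least $|B|$ *minimal*. For a minimal entry, $|B|\le(m-1)/2$ and $|A|\ge3$. By (1), $U\mu^B$ vanishes on every tree without the cherry $ab$. By (a) and induction, every minimal entry therefore satisfies
$$|A|=3,\qquad \{a,b\}\subset A\cup\{i\}.\tag{3}$$
It follows that $m\in\{6,7\}$, and that every nonzero entry $\mu_a(A,B)$ with $|B|\le|A|$ is minimal.

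If $m=7$, both orderings of such an entry are minimal. Then (3) puts $b$ on both sides, which is impossible.

If $m=6$, apply (2) to $\mu^B$. The only entries of $\mu_a$ that can be nonzero are
$$t(i,j;k,l)=\mu_a\big(((bi)j),(kl)\big).$$
They are antisymmetric in $i,j$ and symmetric in $k,l$. In the equation at $\big(((bi)j),((ak)l)\big)$, the terms that delete $i$ and $k$ vanish by (3). Hence $t(i,j;k,l)=-t(k,l;i,j)$. The right side is symmetric in $i,j$, so $t=0$, a contradiction. ∎

## 3. Proof of Theorem 1

### Comparing two species trees

Contract the internal nodes of $S$ one at a time, in nondecreasing order of age. A *stage* is the resulting partition $X$ of $[n]$ into clades.

At a stage $X$, let $t$ be the least age of an uncontracted node. The uncontracted nodes of age $t$ form a nonempty set $\mathcal C$ of disjoint *pending pairs* in $X$. Let $Q_X$ be the law of the tree obtained from $G_t$ by expanding each pending pair into a cherry. Since the rates are positive, suitable transfers just older than $t$ produce any topology for $G_t$. Thus the support of $Q_X$ is exactly
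$$W_{\mathcal C}=\bigcap_{ab\in\mathcal C}W_{ab}.$$

For $p\in\mathcal C$, let $X/p$ be the next stage, and let $C_p$ expand the leaf $p$ into a cherry. A harmonic function $f$ on $\mathcal T(X)$ is a *lift* of a harmonic function $g$ on $\mathcal T(X/p)$ if $f\circ C_p=g$. In that case
$$Q_X(f)=c\,Q_{X/p}(g)\quad\text{for some }c>0,\tag{4}$$
where $Q(f)$ denotes expectation. Indeed, $c=1$ if another pair is pending, and otherwise (4) is Lemma 6. By the same lemma, $\mathbb E_Sf(G)$ is a positive multiple of $Q_{[n]}(f)$ for harmonic $f$.

Given $S$ and $S'$, start with $X=[n]$ and repeatedly contract a pair that is pending in both. Primes will refer to $S'$. At each stage, the elements of $X$ are common clades with the same rooted topology. A harmonic function lifted back to $[n]$ through these common contractions keeps the sign of its expectation under each model.

### Separating the models

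Stop when $|X|=4$ or when $\mathcal C\cap\mathcal C'=\emptyset$. Lemma 7 supplies all the lifts. So it suffices to find a harmonic $g$ with $Q_X(g)>0\ge Q'_X(g)$, possibly after exchanging the trees.

We use two simple constructions.

* On four leaves, let $q_{ab|cd}$ indicate that the unrooted topology is $ab|cd$. Then $\partial_iq_{ab|cd}=1$ for every $i$. Hence $q_{ab|cd}-1/3$ and $q_{ab|cd}-q_{ac|bd}$ are harmonic.
* If $h$ is harmonic on at least four leaves and $z$ is a new leaf, define $h^z(A,z)=h(A)$, and put $h^z=0$ on all other trees. This function is harmonic. An insertion that puts $z$ in a cherry contributes zero, and the remaining sums are those for $h$.

If $|X|=4$, the two species quartets differ, say $ab|cd$ and $ac|bd$. A pending cherry forces the gene quartet to equal the species quartet. Take $g=q_{ab|cd}-q_{ac|bd}$.

Now let $|X|\ge5$ and $\mathcal C\cap\mathcal C'=\emptyset$.

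*Case 1: some $z$ is covered by one set of pending pairs but not the other.* Say $z$ is covered by $\mathcal C'$. Choose $ab\in\mathcal C$ and a harmonic function $h$ on $\mathcal T(X-z)$ that is positive on $W_{ab}$. On four leaves use $q_{ab|cd}-1/3$, and otherwise use Lemma 7. Then $g=h^z$ vanishes on $W_{\mathcal C'}$. On $W_{\mathcal C}$ it is nonnegative and not identically zero.

*Case 2: the two sets cover the same four elements.* Write $\mathcal C=\{ab,cd\}$ and $\mathcal C'=\{ac,bd\}$. Start with $q_{ab|cd}-q_{ac|bd}$ and apply $h\mapsto h^z$ for each remaining leaf. The result is nonnegative and not identically zero on $W_{\mathcal C}$, and nonpositive on $W_{\mathcal C'}$.

*Case 3: they cover the same set of at least six elements.* Choose $ab\in\mathcal C$, $ac\in\mathcal C'$, and a pair $uv\in\mathcal C$ disjoint from $\{a,c\}$. By Lemma 7, there is a harmonic $h$ that equals the indicator of $W_{\mathcal C}$ on $W_{uv}$. Let $\sigma$ exchange $a$ and $c$, and put $g=h-h\circ\sigma$. Then $g=0$ on $W_{\mathcal C'}$. If $T\in W_{\mathcal C}$, then $\sigma T$ has the cherry $uv$ but not $ab$, so $g(T)=1$.

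This proves the inequalities. The construction uses only the ranked topologies, so the inequalities survive averaging over rates.

For consistency, compare every two ranked topologies that have different unrooted topologies. Declare $S$ the winner if the sample mean of the corresponding $f$ exceeds $N^{-1/3}$, and $S'$ otherwise. By Hoeffding's inequality and Borel–Cantelli, the true ranked topology almost surely wins all its comparisons for large $N$. Output the unrooted topology of any candidate that does so. ∎

## 4. Proof of Theorem 2

### Statistics that ignore the root

Call a harmonic function $F$ *two-sided* if $F(A,B)=0$ unless $|A|,|B|\ge4$. Let $\bar F(T)$ be the sum of $F$ over all rootings of the unrooted topology of $T$.

Apart from the pendant edges at $i$ and $j$, the edges of the unrooted tree $C_{ij}T$ correspond bijectively to those of the unrooted tree $T$. Since $F$ vanishes on rootings at pendant edges, $\bar F$ is harmonic and $\bar F\circ C_p=\overline{F\circ C_p}$.

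Define *null* functions on $\mathcal T(Y)$ recursively. For $|Y|\le3$, only the zero function is null. For $|Y|\ge4$, a function $\gamma$ is null if every $\partial_i\gamma$ is null. Null functions form a vector space.

**Lemma 8.** Fix $a,b\in X$. For each tree $A$ on a proper subset of $X$, with cherry $ab$ and $|A|\ge5$, let $g(A,\cdot)$ be a null function on $\mathcal T(X\setminus A)$. Then there is a harmonic $F$ that agrees with $g$ on these pairs $(A,B)$ and is supported on the pairs with $a,b\in A$, $|A|\ge5$ and $|B|\ge4$.

*Proof.* Put $F=0$ when the root separates $a$ from $b$, or when their side has at most four leaves. Proceed by increasing size of the leaf set $Z\ni a,b$ of that side. For each $B\in\mathcal T(X\setminus Z)$, use Lemma 7 to choose $F(\cdot,B)$ equal to $g(\cdot,B)$ on $W_{ab}$ and satisfying, for $A\in\mathcal T(Z-i)$,
$$\sum_{j\in A}F(C_{ij}A,B)=
\begin{cases}-\sum_{j\in B}F(A,C_{ij}B),&i\notin\{a,b\},\\0,&i\in\{a,b\}.\end{cases}$$
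These equations make $F$ harmonic.

Use the same linear solution operator for every $B$. By induction, all its inputs are null functions of $B$. Hence each $F(A,\cdot)$ is null, and so it vanishes when $|B|\le3$. ∎

If $g$ is two-sided, then $\partial_i[g(A,\cdot)]=-\sum_{j\in A}g(C_{ij}A,\cdot)$. By induction on the size of the other side, every $g(A,\cdot)$ is null. Lemma 8 therefore shows that **every two-sided function has a two-sided lift**.

We also need explicit null functions. For $c,d\in B$ with $|B|\ge3$, let $d_B(c,d)$ be their graph distance in the unrooted tree $B$, and put
$$\varphi_{cd}(B)=2^{2-d_B(c,d)}-\frac2{|B|-1}.$$
This vanishes on three leaves. Let $|B|=m\ge4$. Kraft's identity $\sum_{j\ne d}2^{1-d_T(j,d)}=1$, valid in every unrooted binary tree $T$, gives $\partial_c\varphi_{cd}=0$, and likewise $\partial_d\varphi_{cd}=0$. For any other $i$, direct summation gives $\partial_i\varphi_{cd}=(m-2)\varphi_{cd}$. Thus $\varphi_{cd}$ is null.

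### Separation

Run the comparison of Section 3. If it reaches $|X|\le K$, the conclusion of the theorem holds. Suppose instead that $\mathcal C\cap\mathcal C'=\emptyset$ at a stage with $k=|X|>K$. We find a two-sided $F$ with $Q_X(\bar F)>0=Q'_X(\bar F)$. Lifting $F$ then shows that the two unrooted laws differ.

First suppose that $\mathcal C$ and $\mathcal C'$ cover the same elements. Choose $ab,cd\in\mathcal C$ with $ac\in\mathcal C'$. Partition $X$ into $Z\ni a,b$ and $Z'\ni c,d$, both of size at least five, without separating any pair of $\mathcal C$. By Lemma 7, choose harmonic functions $h,h'$ on these two leaf sets, equal to 1 on $W_{ab}$ and $W_{cd}$ respectively. Put $F(A,B)=h(A)h'(B)$ for this root partition, and $F=0$ otherwise. On $W_{\mathcal C}$, the function $\bar F$ indicates the split $Z|Z'$, which has positive probability. On $W_{\mathcal C'}$ it vanishes.

Otherwise, we may assume that some $z$ is covered by $\mathcal C'$ but not by $\mathcal C$. Choose $ab\in\mathcal C$. Let $\mathcal N$ be the set of all sibling pairs of $S$ within $X$, and put
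$$\Phi(B)=\sum_{cd\in\mathcal N,\ c,d\in B}\varphi_{cd}(B).$$
Apply Lemma 8 on $X-z$, with $g(A,B)=\Phi(B)$ for $5\le|A|\le9$ and $g=0$ for larger $A$. Call the result $F_0$. Define
$$F((A,z),B)=F_0(A,B)\quad\text{when }a,b\in A,$$
and put $F=0$ elsewhere. As with $h^z$, this function is harmonic, and it is two-sided. Moreover $\bar F$ vanishes when $z$ is in a cherry, so $Q'_X(\bar F)=0$.

Let $E$ be the event that deleting $z$ and its neighbour from the unrooted gene tree leaves two parts $A\ni a,b$ and $B$, with $5\le|A|\le9$. On $W_{\mathcal C}$ we have $\bar F=\Phi(B)\mathbf 1_E$.

Let $t$ be the age of the pending nodes of $S$. A transfer *touches* its donor and its recipient. Let $I$ count the pairs in $\mathcal N$ touched by no transfer older than $t$. Each such pair is a cherry of the gene tree. On $E$, none of them contains $z$, and at most four lie in $A$. Also, $\Phi(B)$ is at least the number of these pairs in $B$, minus 2. Therefore
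$$Q_X(\bar F)\ge\mathbb P(E)-3\,\mathbb P(E,\ I\le6).\tag{5}$$

Let $\Delta>0$ be the smaller of $\underline\tau$ and the time from $t$ to the parent of $z$. If $\Delta<\underline\tau$, the lower bound on edge lengths implies that the sibling $y$ of $z$ belongs to $X$. Below, $c,C>0$ depend only on the four bounds in the theorem.

**Claim 1: $\mathbb P(E)\ge c\Delta k^{-5}$.** Let $J=(t,t+\underline\tau)$. Group the elements of $X$ by their ancestor just before the end of $J$. Each group has at most two elements. One group is $\{a,b\}$, and another is $\{z\}$ or $\{z,y\}$. Choose $x_1,x_2,x_3$ from three further groups.

Require that the only transfers in $J$ touching ancestors of these five groups are the following, all with donor the species $ab$:

* one to $y$ during $(t,t+\Delta/2)$, if $\Delta<\underline\tau$;
* one to the ancestor of each $x_i$ during the first half of $J$;
* one to the ancestor of $z$ during the second half of $J$.

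Each specified donor–recipient pair has rate at least $\underline\lambda/k$, and each species is touched at rate at most $2\bar\lambda$. So this event has probability at least $c\Delta k^{-5}$. On it, the lineage of $z$ alone joins a lineage carrying between five and nine elements, including $a,b$. Thus $E$ occurs.

**Claim 2: $\mathbb P(E,\ I\le6)\le C\Delta e^{-ck}$.** Every element of $X$ has a parent of age at most $t+\bar\tau$. A node of at most that age has at most $M=2^{\lceil\bar\tau/\underline\tau\rceil+1}$ elements of $X$ below it. Hence, for $k>M$, we have $|\mathcal N|\ge k/M$, and there are at least $k/M$ species throughout $[t,t+\bar\tau]$.

The number of transfers in this interval is therefore Poisson, with mean $\Lambda\in[ck,Ck]$. It exceeds $2\Lambda$ with probability at most $e^{-ck}$. Conditional on any value at most $2\Lambda$, the transfers are independent, and each touches a given pair with probability at most $C/k$. So $I$ has conditional mean at least $ck$. Changing one transfer changes $I$ by at most 2. McDiarmid's bounded differences inequality gives $\mathbb P(I\le8)\le Ce^{-ck}$.

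This proves the claim if $\Delta=\underline\tau$. Otherwise, $E$ requires a transfer older than $t$ that touches $z$ or $y$. Such transfers have total intensity at most $4\bar\lambda\Delta$. For a Poisson process $\Pi$ of intensity $\nu$, Mecke's formula states that
$$\mathbb E\sum_{x\in\Pi}\psi(x,\Pi)=\int\mathbb E\psi(x,\Pi\cup\{x\})\,\nu(dx)\qquad(\psi\ge0).$$
Adding one transfer lowers $I$ by at most 2. Hence $\mathbb P(E,\ I\le6)\le4\bar\lambda\Delta\,\mathbb P(I\le8)$, which proves the claim.

By (5), $Q_X(\bar F)\ge\Delta(ck^{-5}-Ce^{-ck})$. This is positive for all $k>K$ once $K$ is large enough. The statistic does not depend on the rates, so the result also holds when rates vary between genes. ∎

## 5. Proof of Theorem 3

Change time so that $\lambda\equiv1$. For leaves $x=(x_1,x_2,x_3,x_4)$ in distinct species at time $t$, let $F_t(x)$ be the probability that lineages started in those species have the quartet topology $x_1x_2|x_3x_4$. If two coordinates coincide, assign the value 1 when they are $x_1,x_2$ or $x_3,x_4$, and 0 otherwise.

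While the four species remain distinct, $F_t(x)$ is 4-Lipschitz in $t$. Between node ages, Kolmogorov's backward equation gives
$$\frac{d}{dt}F_t(x)=\sum_{i=1}^4\Big(F_t(x)-\frac1{k(t)}\sum_{y}F_t(x^{i\to y})\Big).\tag{6}$$
Here $y$ ranges over the species at time $t$, and $x^{i\to y}$ has its $i$th coordinate replaced by $y$.

### The algorithm

Put
$$\varepsilon=\sqrt{2\ln(2n^4/\delta)/N},\qquad h=\varepsilon/4,\qquad \eta(t,m)=\varepsilon e^{8t}(n/m)^{128}.$$
As in [1], we build a forest from the leaves by joining pairs. Keep one representative leaf for each tree, and let $R$ be the set of representatives. Initially $R=[n]$, $t=0$, and $\hat F$ is the table of empirical quartet frequencies. Entries with repeated coordinates always have the values assigned above.

Repeat the following steps, aborting if $t>\ln(1/\varepsilon)$.

1. While $|R|\ge5$ and some pair $a,b\in R$ satisfies
$$\hat F(a,b,c,d)\ge1-2\eta(t,|R|)\quad\text{for all distinct }c,d\in R\setminus\{a,b\},$$
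join the trees of $a$ and $b$ and delete $b$ from $R$.
2. If $|R|=4$, connect the four trees by the quartet with the largest value of $\hat F$, and stop.
3. Simultaneously replace each entry with distinct coordinates by
$$\hat F(x)+h\sum_{i=1}^4\Big(\hat F(x)-\frac1{|R|}\sum_{y\in R}\hat F(x^{i\to y})\Big),$$
and increase $t$ by $h$.

The running time is polynomial in $n$ and $N$. By Hoeffding's inequality, all initial errors are at most $\varepsilon/2$ with probability at least $1-\delta$. Assume this event. The hypothesis on $N$ gives $\varepsilon\le\ell e^{-11H}n^{-128}/400$.

We prove the following invariants together, by induction on the steps.

* **(I1)** The representatives lie in distinct species at time $t$.
* **(I2)** A join made at time $s$ with $|R|=j$ creates a true clade, whose root has age in $(s,\,s+16\eta(s,j)]$.
* **(I3)** On $R$, we have $|\hat F-F_t|\le\eta(t,|R|)$.

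Write $\eta=\eta(t,|R|)$ and $w=16\eta$. By (I1), $t<H$, so the algorithm does not abort. Also $\eta\le\ell e^{-3H}/400$ and $w\le\ell/25$.

Call the species at time $t+w$ *groups*. Since $w<\ell$, each group contains at most two species from time $t$. Both $t$ and $\eta$ only increase, so (I2) implies that each tree of the forest lies within one group. In particular, every group contains a representative.

### Every join is correct

Suppose that $a,b$ pass the test. By (I3),
$$1-F_t(a,b,c,d)\le3\eta\quad\text{for all }c,d.\tag{7}$$
Assume for contradiction that they lie in different groups.

If one of their groups contains another representative $c$, choose any fourth representative $d$. With probability at least $e^{-4w}>3\eta$, none of the four lineages jumps before time $t+w$. The quartet is then not $ab|cd$, contradicting (7).

Otherwise, since $|R|\ge5$, the number $g$ of groups is at least four. Choose two distinct groups uniformly among those not containing $a$ or $b$, and let $c,d$ be representatives of them. Fix a group $y$. With probability at least $we^{-4w}/(2g)$, the only jump of the four lineages before time $t+w$ takes $a$ into $y$.

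If $y$ is the group of $c$ or $d$, the quartet is not $ab|cd$. If $y$ is one of the $g-4$ groups containing none of the four leaves, the conditional probability of a different quartet is $1-F_{t+w}(y,b,c,d)$. This averages to $2/3$, by symmetry of $y,c,d$. So the average of the left side of (7) is at least
$$\frac{we^{-4w}}{2g}\Big(2+\frac23(g-4)\Big)\ge\frac{we^{-4w}}4>\frac w5>3\eta,$$
a contradiction.

Thus $a,b$ lie in one group. That group contains no other representative, so it is the union of their two clades. This proves (I2).

### No join is missed

Suppose that the species of $a,b\in R$ merge in $(t,t+h]$. Since $h<\ell$, the quartet is $ab|cd$ whenever none of its lineages jumps in this interval. Hence $F_t(a,b,c,d)\ge1-4h\ge1-\eta$ for all $c,d$, and the pair passes the test. No such pair remains when step 3 is reached, so (I1) is preserved.

### The error bound

Let $e_t$ be the largest error on $R$. Joins do not increase it. During an update with $|R|=m$, replacing an average over all species in (6) by an average over $R$ changes it by at most $(k(u)-m)/k(u)$ at time $u$. The Lipschitz bound therefore gives
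$$e_{t+h}\le(1+8h)e_t+16h^2+4\int_t^{t+h}\frac{k(u)-m}{k(u)}\,du.\tag{8}$$

The quantity $k(u)-m$ is at most the number of joins already made whose true age exceeds $u$. Consider the join made at time $t_j$, when $|R|=j$. By (I2), it is counted for a time of at most $16\eta(t_j,j)<\ell$. Throughout that time, $k(u)\ge j/2$. Its total contribution to the last term of (8), over all updates, is thus at most $128\eta(t_j,j)/j$. By time $t$, this contribution is amplified by at most $e^{8(t-t_j)}$. Consequently
$$e_t\le e^{8t}\Big(\frac\varepsilon2+2h+\varepsilon n^{128}\sum_{j=m+1}^n\frac{128}{j^{129}}\Big)
\le\varepsilon e^{8t}(n/m)^{128},$$
because the sum is at most $m^{-128}-n^{-128}$. This proves (I3).

### The last quartet

Let $|R|=4$. If two representatives share a group, the true quartet has probability at least $1-4w$, and step 2 selects it.

Otherwise there are exactly four species at time $t+w$. A nontrivial transfer before the next node makes the quartet uniform, as [4] observes for rooted triples. With probability at least $e^{-3H}$ there is no such transfer, and the quartet is correct. So under $F_{t+w}$ the true quartet exceeds each of the others by at least $e^{-3H}$. Since
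$$|\hat F-F_{t+w}|\le\eta+4w=65\eta<\tfrac12e^{-3H},$$
step 2 again selects it. ∎

## 6. Proof of Theorem 4

Like the lower bounds in [1, 3], this proof couples the gene trees of two species trees.

Let $S$ be the complete binary tree of height $r$. Choose two of its four subtrees at depth two, with different parents. Call them $D_1,D_2$, and include in each the edge above it, which ends at age $r-1$. Let $\sigma$ exchange $D_1$ and $D_2$ by an isomorphism and fix everything else. Obtain $S'$ by applying $\sigma$ to the leaf labels. Its unrooted topology differs from that of $S$.

Identify $D_1$ with $D_2$ through $\sigma$, obtaining a folded tree. Given the trajectories of all gene lineages, call a point of the folded tree *occupied* if either of its two copies carries a lineage. Let $\Gamma$ be the union of the connected components of the occupied set that contain leaves. Call the history *good* if $\Gamma$ does not reach age $r-1$.

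In a good history, apply $\sigma$ to all parts of trajectories that lie over $\Gamma$. Between its jumps, a lineage stays over one occupied component while it is in $D_1\cup D_2$, so the result is again a history. It has the same nontrivial jump times and the same coalescences, but lineage $x$ now starts at $\sigma x$. The folded occupied set is unchanged, so the operation is invertible.

A history with nontrivial jump times $t_j$ and $m(t)$ lineages at time $t$ has density
$$\prod_j\frac{\lambda}{k(t_j)}\ \exp\Big(-\lambda\int m(t)\big(1-1/k(t)\big)\,dt\Big).$$
The operation preserves this density. Hence the total variation distance between the two laws of dated gene trees is at most the probability that the history is not good.

A history that is not good contains a fully occupied path from a leaf to the top of the folded tree. Fix such a path. Along it, let $Z\in\{0,1,2\}$ count the occupied copies. Since $k(t)\ge4$, the following bounds hold within each edge, whatever the other lineages are doing:

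* $1\to0$ has rate at least $\lambda/2$;
* $1\to2$ has rate at most $\lambda$;
* $2\to1$ has rate at least $3\lambda/2$.

Put $v(0)=0$, $v(1)=1$ and $v(2)=5/4$. Until $Z$ hits 0, the drift of $v(Z)$ is at most $-\lambda v(Z)/4$. So, conditional on the history below it, a unit edge stays occupied with probability at most $\frac54e^{-\lambda/4}$.

There are $2^{r-2}$ paths, each with $r-1$ edges. The total variation distance is therefore at most
$$\tfrac12\big(\tfrac52e^{-\lambda/4}\big)^{r-1}\le\tfrac12(n/2)^{-(\lambda-4)/3}.$$
For $N$ genes it is at most $N$ times this bound. A test that is correct with probability $3/4$ on both trees requires distance at least $1/2$. ∎

## 7. Proof of Proposition 5

Take leaves $a,b,c,d,e$, and let the first node join $d,e$ at age 1. Work with formal linear combinations of unrooted trees. Let $D_i$ delete leaf $i$, and put $U_i=\sum_{j\ne i}C_{ij}$ and $K_i=U_iD_i$. Let $u$ denote the uniform quartet law on the relevant four leaves.

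If the quartet law at time 1 is $\nu$ and the pendant edges have rates $5\theta_i$, the gene tree law is
$$P_\theta(\nu)=\exp\Big(\sum_i\theta_i(K_i-4\,\mathrm{Id})\Big)C_{de}\nu.$$
Let $V$ be the span of the vectors $P_\theta(u)$ over $\theta\in(0,\infty)^5$. We claim that $V$ contains every vector symmetric in $d,e$.

First, the 15 vectors $U_iq$, where $q$ is a quartet omitting $i$, form a basis. To see this, identify a five-leaf tree with its two cherries, that is, with an edge of the Petersen graph. Then $U_iq$ is the sum of the four edges adjacent to the edge given by $q$. The resulting matrix is the adjacency matrix of the line graph of the Petersen graph. Its eigenvalues are $4,2,-1,-2$, so it is invertible.

For $j\ne i$, we have $D_jU_iq=q'+3u$, where $q'$ is $q$ with $j$ renamed $i$. Hence $K_jU_iu=4U_ju$. The irreducible chain above therefore has stationary law proportional to $\sum_i\theta_iU_iu$. Letting $\theta$ tend to infinity along rays shows that every $U_iu$ lies in $V$.

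The space $V$ also contains the Taylor coefficients of $P_\theta(u)$ at $\theta=0$. In particular it contains
$$K_cC_{de}u=U_c(ab|de),$$
$$(K_dK_c+K_cK_d)C_{de}u=U_d(ab|ce)+3U_du+4U_cu.$$
Permuting $a,b,c$ and exchanging $d,e$ now shows that $V$ contains the symmetrization of every basis vector. This proves the claim.

Let $\bar P_\theta$ be the equal mixture of $P_\theta$ and the law with $\theta_d,\theta_e$ exchanged. By the claim, there are positive $\theta^1,\dots,\theta^s$ such that the laws $\bar P_{\theta^l}(u)$ form a basis of the symmetric vectors. Let $P$ be their average. For every $\nu$ close enough to $u$, the laws $\bar P_{\theta^l}(\nu)$ still form a basis, and $P$ has positive coordinates in it. These coordinates sum to 1, so $P$ is a mixture of those laws.

In each class of genes, choose the rate on the edge above $de$ so that the four remaining species have the same total rate in all classes. Let the next node join $a,b$ in $S$ and $a,c$ in $S'$. The quartet laws at time 1 are then common to all classes, and they tend to $u$ as that node becomes older. For a sufficiently old node, both trees therefore produce $P$.

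For $n\ge10$, attach below each of the five leaves a subtree with at least two leaves, all of the same height. Use the same subtrees and rates in both models and all classes. This applies the same Markov kernel to $P$. ∎
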